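\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\newcommand{\F}{\mathbb{F}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Jacobi--Trudi approach to the Macdonald operators]
{Jacobi--Trudi approach to the free field realization of the Macdonald operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koshida expressed the Macdonald operators on a Fock space as integrals of
normally ordered vertex operators against a Cauchy determinant.
We give a short direct proof of this theorem.
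The Jacobi--Trudi identity turns Macdonald's defining determinant into an
$n\times n$ determinant of symmetric functions. After a unitriangular factor is
removed, the latter agrees modulo $t^{-n-1}$ with a section of the Fredholm
determinant that generates the integrals.
No earlier free field formula is assumed.
The expressions of three companion families of operators follow from the
symmetries of the Macdonald symmetric functions.
\end{abstract}

\subjclass[2020]{05E05, 33D52}
\keywords{Macdonald operator, Macdonald process, free field realization,
Jacobi--Trudi identity, Fredholm determinant}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
Let $\Y$ be the set of partitions and $\Lambda$ the ring of symmetric functions
over $\F=\mathbb{C}(q,t)$. The Macdonald measure \cite{BC14,BCGS16} gives
$\lambda\in\Y$ a weight proportional to $P_\lambda(X)Q_\lambda(Y)$, where
$P_\lambda$ and $Q_\lambda$ are the Macdonald symmetric function and its dual.
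Its tractable observables are eigenvalues of operators that are diagonal in the
basis $\{P_\lambda\}$. The basic examples are the Macdonald operators
\begin{equation}\label{eq:Er}
 E_rP_\lambda=e_r(q^\lambda t^{-\delta})P_\lambda,\qquad r=1,2,\dots,
\end{equation}
where $q^\lambda t^{-\delta}$ stands for the specialization
$x_i\mapsto q^{\lambda_i}t^{-i}$, $i\ge1$.

The expectation values of these observables contain determinants, although the
measure is not known to be determinantal. Koshida \cite{Kos} traced these
determinants back to a formula for the operators $E_r$ themselves.
The purpose of this paper is to prove that formula directly from Macdonald's
difference operators.

\subsection{Determinantal expression of operators}
We identify $\Lambda$ with the Fock space on which a Heisenberg algebra acts by
$a_{-k}=p_k$ and $a_k=k\frac{1-q^k}{1-t^k}\frac{\partial}{\partial p_k}$, $k>0$.
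Thus an operator and its free field realization get the same symbol. Set
\[
 \eta(z)=\exp\Bigl(\sum_{k>0}\frac{1-t^{-k}}{k}a_{-k}z^k\Bigr)
 \exp\Bigl(-\sum_{k>0}\frac{1-t^{k}}{k}a_{k}z^{-k}\Bigr).
\]
For a vertex operator $V(z)$ we write
\begin{equation}\label{eq:I}
 \cI_r^\gamma[V]:=\frac1{r!}\int\Bigl(\prod_{i=1}^r\frac{dz_i}{2\pi\sqrt{-1}}\Bigr)
 \det\Bigl(\frac1{z_i-\gamma z_j}\Bigr)_{1\le i,j\le r}
 \no{V(z_1)\cdots V(z_r)}.
\end{equation}
The integral extracts the coefficient of $(z_1\cdots z_r)^{-1}$, and each entry
of the determinant is expanded in powers of $\gamma z_j/z_i$
(see Subsection \ref{ss:integral}).

\begin{thm}[{\cite[Theorem 1.4]{Kos}}]\label{thm:main}
For every $r\ge1$, we have $E_r=t^{-r}\,\cI_r^{t^{-1}}[\eta]$ on $\Lambda$.
\end{thm}

Three more families are used in \cite{Kos}. Let $g_r=Q_{(r)}$ and define $G_r$ by
$G_rP_\lambda=g_r(q^\lambda t^{-\delta};q,t)P_\lambda$.
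Inverting both parameters gives $E_r(q^{-1},t^{-1})$ and $G_r(q^{-1},t^{-1})$.
Set
\[
 \xi(z)=\exp\Bigl(-\sum_{k>0}\frac{1-t^{-k}}{k}(t/q)^{k/2}a_{-k}z^k\Bigr)
 \exp\Bigl(\sum_{k>0}\frac{1-t^{k}}{k}(t/q)^{k/2}a_{k}z^{-k}\Bigr).
\]

\begin{thm}[{\cite[Theorem 4.3]{Kos}}]\label{thm:others}
For every $r\ge1$, we have
\[
 G_r=(-1)^r\cI_r^{q}[\eta],\qquad
 E_r(q^{-1},t^{-1})=t^r\cI_r^{t}[\xi],\qquad
 G_r(q^{-1},t^{-1})=(-1)^r\cI_r^{q^{-1}}[\xi].
\]
\end{thm}

Our proof of Theorem \ref{thm:main} quotes two textbook facts: the
Jacobi--Trudi identity, and the eigenvalue equation of the Macdonald polynomials.
Macdonald's operator in $n$ variables is an alternant divided by the Vandermonde
determinant, so the Jacobi--Trudi identity applies to it. One matrix
multiplication then produces the Fourier modes of $\eta(z)$, and $n\to\infty$
finishes the proof. All $r$ are treated at once. There is no induction, no
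summation of residues at poles, and no use of the Cauchy determinant evaluation,
Hall--Littlewood polynomials or fermions.

\subsection{Relation to earlier works}
The case $r=1$ goes back to \cite{AMOS95}. For general $r$, the proof in
\cite{Kos} starts from Shiraishi's realization of $E_r$
\cite[Theorem 9.2]{Shi06}, \cite[Proposition 3.6]{FHHSY09}, whose kernel is
$\prod_{i<j}\frac{z_i-z_j}{z_i-t^{-1}z_j}$. That kernel is then symmetrized by a
Hall--Littlewood identity and recognized as a Cauchy determinant.
Theorem \ref{thm:others} is obtained there from three further realizations, one
of which is proved in an appendix by an induction on residues.

Other routes are available. Borodin and Corwin \cite{BC14} wrote the action of
the difference operators on product functions as a contour integral, using
residues and the Cauchy determinant. The version of their formula in infinitely
many variables \cite[Section 3.2]{BCGS16} is equivalent to
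Theorem \ref{thm:main} with inverted parameters.
One can also use the independence of $q$ observed in
\cite[Chapter VI, Section 3]{Mac95} (see also \cite[Remark 3.4]{Bor18}) to reduce
to $q=t$. There the formula follows from the boson--fermion correspondence and
Wick's theorem \cite{Oko01}, \cite[Section 4.3]{Kos}.
Formulas for more general eigenoperators come from the shuffle algebra
\cite{FHHSY09,Neg13}.

The ingredients of our argument have precedents. Replacing the $q$-shift of
$x_i$ by a commuting function of $x_i$ is Macdonald's device, usually carried
out on the Cauchy kernel. Nazarov and Sklyanin \cite{NS14}, whose starting point
is the closest to ours, apply it to the same determinant and reach a
Hall--Littlewood expansion by induction. Determinants of Jacobi--Trudi type
describe the action of the Macdonald operators on modified Schur functions in
\cite{LLM98}. Splitting off a triangular factor is standard for Toeplitz
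determinants; see \cite{Pet26} for recent identities between generalized Toeplitz
minors and Fredholm determinants. What we contribute is the combination of these
steps in Subsection \ref{ss:proof}, which we have not found in the literature.

\medskip
The paper is arranged as follows. Section \ref{sec:sym} lists the facts quoted
from \cite{Mac95}. Section \ref{sec:free} fixes the meaning of \eqref{eq:I} and
of normal ordering. Theorems \ref{thm:main} and \ref{thm:others} are proved in
Section \ref{sec:det}. Section \ref{sec:app} recalls how they apply to the
Macdonald process. The generalized Macdonald measure of \cite[Section 6]{Kos} is
a separate subject and is not discussed.

\section{Preliminaries on symmetric functions}\label{sec:sym}

\subsection{Ring of symmetric functions}
Let $\Lambda_d$ be the part of degree $d$ of $\Lambda=\F[p_1,p_2,\dots]$.
We write $f^{(n)}$ for the reduction of $f\in\Lambda$ to the variables
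$x_1,\dots,x_n$. This reduction is injective on $\Lambda_d$ when $n\ge d$.
The complete symmetric functions are given by
\[
 h(z)=\sum_{k\ge0}h_kz^k=\exp\Bigl(\sum_{k>0}\frac{p_k}{k}z^k\Bigr),
 \qquad h_k=0\quad(k<0).
\]
Let $v_n=\det(x_i^{n-j})_{1\le i,j\le n}$. The Jacobi--Trudi identity
\cite[Chapter I, (3.7)]{Mac95} states that, for arbitrary nonnegative integers
$\alpha_1,\dots,\alpha_n$,
\begin{equation}\label{eq:JT}
 \det\bigl(x_i^{\alpha_j}\bigr)_{1\le i,j\le n}
 =v_n\det\bigl(h^{(n)}_{\alpha_j+i-n}\bigr)_{1\le i,j\le n}.
\end{equation}

We embed $\F$ in $\mathbb{C}(q)((t^{-1}))$, and all limits refer to the
$t^{-1}$-adic topology. The specialization $q^\lambda t^{-\delta}$ is the
homomorphism $\Lambda\to\F$ with
$p_k\mapsto\sum_{i\ge1}(q^{\lambda_i}t^{-i})^k$; the tail of this series is
geometric. Since $e_r$ is a polynomial in the power sums,
\begin{equation}\label{eq:limit}
 e_r(q^\lambda t^{-\delta})
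 =\lim_{n\to\infty}e_r(q^{\lambda_1}t^{-1},\dots,q^{\lambda_n}t^{-n}).
\end{equation}

\subsection{Macdonald symmetric functions}
Let $T_i$ be the shift $x_i\mapsto qx_i$. The generating function of Macdonald's
difference operators is
\begin{equation}\label{eq:D}
 D^{(n)}(u)=v_n^{-1}\det\bigl(x_i^{n-j}(1+ut^{-j}T_i)\bigr)_{1\le i,j\le n},
\end{equation}
where entries in different rows commute. In \cite[Chapter VI, (3.2)]{Mac95} it is
denoted by $D_n(t^{-n}u;q,t)$. By \cite[Chapter VI, (4.15)]{Mac95},
\begin{equation}\label{eq:eigen}
 D^{(n)}(u)P_\lambda^{(n)}=\prod_{i=1}^n(1+uq^{\lambda_i}t^{-i})\,P_\lambda^{(n)},
 \qquad n\ge\ell(\lambda).
\end{equation}

\begin{rem}
In \cite{FHHSY09,Kos}, $E_r$ is introduced as the projective limit of operators
$E_r^{(n)}$. By Euler's expansion of the infinite product, $E_r^{(n)}$ is the
coefficient of $u^r$ in $D^{(n)}(u)\prod_{i>n}(1+ut^{-i})$. By \eqref{eq:eigen},
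this definition agrees with \eqref{eq:Er}.
\end{rem}

For Theorem \ref{thm:others} only, we also need the two symmetries
\cite[Chapter VI, (4.14)(iv) and (5.1)]{Mac95}
\begin{equation}\label{eq:symm}
 P_\lambda(q^{-1},t^{-1})=P_\lambda(q,t),\qquad
 \omega P_\lambda(q,t)=Q_{\lambda'}(t,q).
\end{equation}
Here $\lambda'$ is the transpose of $\lambda$, the function $Q_\mu$ is a nonzero
multiple of $P_\mu$, and $\omega$ is the $\F$-algebra automorphism
$p_k\mapsto(-1)^{k-1}\frac{1-q^k}{1-t^k}p_k$. We also recall that
$\sum_{r\ge0}g_ru^r=\exp\bigl(\sum_{k>0}\frac{1-t^k}{1-q^k}\frac{p_k}{k}u^k\bigr)$.

\section{Free field realization}\label{sec:free}

\subsection{Normal ordering}
In terms of the power sums, the two factors of $\eta(z)=\eta(z)_-\eta(z)_+$ are
\begin{equation}\label{eq:eta}
 \eta(z)_-=\frac{h(z)}{h(z/t)},\qquad
 \eta(z)_+=\exp\Bigl(\sum_{k>0}(q^k-1)z^{-k}\frac{\partial}{\partial p_k}\Bigr)
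 =:\sum_{m\ge0}\hat b_mz^{-m}.
\end{equation}
The operators $\hat b_m$ commute with each other, $\hat b_m$ lowers the degree by
$m$, and $\hat b_0=1$. A normally ordered product of vertex operators has all
factors $V(z_i)_-$ to the left of all factors $V(z_i)_+$.

It is convenient to compute such products in a commutative ring. Fix $d\ge0$,
take indeterminates $b_1,\dots,b_d$, put $b_0=1$, and set
\[
 R=\mathbb{Q}[t^{-1},u][p_1,p_2,\dots][b_1,\dots,b_d],\qquad
 \deg p_k=k,\quad\deg b_m=-m.
\]
For $F\in R$, define $\no{F}$ on $\Lambda_d$ by the
$\mathbb{Q}[t^{-1},u]$-linear rule
$\no{p_\mu b_{m_1}\cdots b_{m_s}}=p_\mu\hat b_{m_1}\cdots\hat b_{m_s}$.
If $F$ is homogeneous of degree $0$, then the coefficients of $\no{F}$ in $u$
preserve $\Lambda_d$, and their matrices in the basis $\{p_\mu\}$ have entries in
$\mathbb{Q}[q,t^{-1}]$. In particular, if moreover $F\in t^{-n}R$, then these
matrices vanish modulo $t^{-n}$. Set
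\begin{equation}\label{eq:sigma}
 b(w)=\sum_{m=0}^db_mw^m,\qquad
 \sigma(z)=\sum_{l\ge-d}\sigma_lz^l:=\frac{h(z)}{h(z/t)}\,b(z^{-1}),
\end{equation}
and $\sigma_l=0$ for $l<-d$. Then $\sigma_l\in R$ has degree $l$. Since
$\hat b_m$ kills $\Lambda_d$ for $m>d$,
\begin{equation}\label{eq:symbol}
 \no{\eta(z_1)\cdots\eta(z_r)}=\no{\sigma(z_1)\cdots\sigma(z_r)}
 \qquad\text{on }\Lambda_d.
\end{equation}

\subsection{Meaning of the integral}\label{ss:integral}
The entries of the determinant in \eqref{eq:I} are the series
\begin{equation}\label{eq:geom}
 \frac1{z_i-\gamma z_j}=\sum_{k\ge1}\gamma^{k-1}z_i^{-k}z_j^{k-1}.
\end{equation}
In a product of entries along a cycle of length $\ell$, a given monomial in the
$z_i$ fixes the summation indices up to a common shift. Its coefficient is
therefore $0$ or a geometric series $\gamma^a/(1-\gamma^\ell)$. So every
coefficient of the determinant is a rational function of $\gamma$, in which we
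may put $\gamma=t^{\pm1}$ or $q^{\pm1}$. For $|\gamma|<1$, this convention is the
same as integration over the unit circles.

On $\Lambda_d$, only the monomials $z_1^{l_1}\cdots z_r^{l_r}$ of the normally
ordered product with $\sum_il_i=0$ and all $l_i\ge-d$ contribute. There are
finitely many of them, so $\cI_r^\gamma[V]$ is a well-defined operator preserving
the degree. The condition $\sum_i l_i=0$ also shows that it does not change when
$V(z)$ is replaced by $V(cz)$, $c\neq0$.

\section{Determinantal expression}\label{sec:det}

\subsection{Preliminaries}
We first record the usual expansion of a Fredholm determinant in the monomial
basis.

\begin{lem}\label{lem:minors}
Let $K_n=\det(\delta_{ik}+ut^{-k}\sigma_{i-k})_{1\le i,k\le n}\in R$. On
$\Lambda_d$, the coefficient of $u^r$ in $\no{K_n}$ tends to
$t^{-r}\cI_r^{t^{-1}}[\eta]$ as $n\to\infty$.
\end{lem}

\begin{proof}
Insert \eqref{eq:geom} in each row, and then move the factor $z_i^{-k_i}$ from
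row $i$ to column $i$. This gives
\[
 t^{-r}\det\Bigl(\frac1{z_i-t^{-1}z_j}\Bigr)_{1\le i,j\le r}
 =\sum_{k_1,\dots,k_r\ge1}t^{-k_1-\dots-k_r}
 \det\bigl(z_j^{k_i-k_j-1}\bigr)_{1\le i,j\le r}.
\]
Multiply column $j$ by $\sigma(z_j)$ and take the coefficient of $z_j^{-1}$.
By \eqref{eq:symbol},
\[
 t^{-r}\cI_r^{t^{-1}}[\eta]=\frac1{r!}\sum_{k_1,\dots,k_r\ge1}t^{-k_1-\dots-k_r}
 \no{\det(\sigma_{k_j-k_i})_{1\le i,j\le r}},
\]
and the series converges $t^{-1}$-adically. Its partial sum over
$k_1,\dots,k_r\le n$ is the normally ordered sum of the principal $r\times r$
minors of $(t^{-k}\sigma_{i-k})_{1\le i,k\le n}$, which is the coefficient of
$u^r$ in $\no{K_n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
The following proposition is the heart of the argument.

\begin{prop}\label{prop:key}
For $n\ge1$, let
\[
 \Delta_n=\det\Bigl(h_{i-j}+ut^{-j}\sum_{m=0}^db_mh_{i-j+m}\Bigr)_{1\le i,j\le n}
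 \in R.
\]
Then
\begin{enumerate}
\item $D^{(n)}(u)f^{(n)}=(\no{\Delta_n}f)^{(n)}$ for all $f\in\Lambda_d$;
\item $\Delta_n\equiv K_n$ modulo $t^{-n-1}R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For distinct $i_1,\dots,i_s$, the shift $T_{i_1}\cdots T_{i_s}$ adds
$(q^k-1)(x_{i_1}^k+\dots+x_{i_s}^k)$ to $p_k^{(n)}$. By \eqref{eq:eta} and
Taylor's formula,
\[
 T_{i_1}\cdots T_{i_s}f^{(n)}=\sum_{0\le m_1,\dots,m_s\le d}
 x_{i_1}^{m_1}\cdots x_{i_s}^{m_s}\,(\hat b_{m_1}\cdots\hat b_{m_s}f)^{(n)}.
\]
Each term of the determinant \eqref{eq:D} contains each $T_i$ at most once.
Hence we may compute $D^{(n)}(u)f^{(n)}$ by replacing $T_i$ with $b(x_i)$ and
afterwards sending each monomial $b_{m_1}\cdots b_{m_s}$ to
$(\hat b_{m_1}\cdots\hat b_{m_s}f)^{(n)}$. After the first replacement,
\eqref{eq:D} reads
\[
 v_n^{-1}\det\Bigl(x_i^{n-j}+ut^{-j}\sum_{m=0}^db_mx_i^{n-j+m}\Bigr)_{1\le i,j\le n}.
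\]
By \eqref{eq:JT} and linearity in each column, this is $\Delta_n$ with every
$h_k$ reduced to $n$ variables. The second replacement now gives (1).

(2) By \eqref{eq:sigma}, we have $h(z)b(z^{-1})=\sigma(z)h(z/t)$. Comparing the
coefficients of $z^{i-j}$ gives
$\sum_mb_mh_{i-j+m}=\sum_{k\ge j}\sigma_{i-k}t^{j-k}h_{k-j}$.
So the $(i,j)$ entry of the matrix defining $\Delta_n$ is the finite sum
\[
 \sum_{k\ge1}\bigl(\delta_{ik}+ut^{-k}\sigma_{i-k}\bigr)h_{k-j}.
\]
The terms with $k>n$ lie in $t^{-n-1}R$. The remaining terms form the $(i,j)$
entry of the product of the matrix defining $K_n$ and the unitriangular matrix
$(h_{k-j})_{1\le k,j\le n}$. Taking determinants gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|\lambda|=d$ and $n\ge d$. Both $\Delta_n$ and $K_n$ have degree $0$, since
their $(i,j)$ entries have degree $i-j$. Reduction to $n$ variables is injective
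on $\Lambda_d$, so Proposition \ref{prop:key}(1) and \eqref{eq:eigen} give
\[
 \no{\Delta_n}P_\lambda=\prod_{i=1}^n(1+uq^{\lambda_i}t^{-i})\,P_\lambda .
\]
Take the coefficient of $u^r$ and let $n\to\infty$. The left side tends to
$t^{-r}\cI_r^{t^{-1}}[\eta]P_\lambda$ by Proposition \ref{prop:key}(2) and
Lemma \ref{lem:minors}. The right side tends to
$e_r(q^\lambda t^{-\delta})P_\lambda=E_rP_\lambda$ by \eqref{eq:limit}.
As the $P_\lambda$ form a basis of $\Lambda$, the theorem follows.
\end{proof}

\subsection{Other operators}
Write $\eta_{q,t}$ for the operator \eqref{eq:eta}, expressed through $p_k$ and
$\partial/\partial p_k$. In the basis $\{p_\mu\}$, the eigenvalue equation just
proved is an identity of rational functions of $q$ and $t$
(Subsection \ref{ss:integral}). We may therefore apply to it any automorphism of
$\F$ over $\mathbb{C}$.

\begin{proof}[Proof of Theorem \ref{thm:others}]
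The automorphism $\omega$ multiplies $p_k$ by $(-1)^{k-1}\frac{1-q^k}{1-t^k}$, and
conjugation by $\omega$ divides $\partial/\partial p_k$ by the same factor.
Comparing exponents, we find
\begin{equation}\label{eq:conj}
 \omega\,\eta_{q,t}(z)_\pm\,\omega^{-1}=\eta_{t^{-1},q^{-1}}(-z/t)_\pm,\qquad
 \xi(z)_\pm=\eta_{q^{-1},t^{-1}}\bigl((qt)^{-1/2}z\bigr)_\pm .
\end{equation}
Hence $\omega\,\cI_r^q[\eta]\,\omega^{-1}=\cI_r^q[\eta_{t^{-1},q^{-1}}]$.
By \eqref{eq:symm}, $\omega P_\lambda$ is a multiple of
$P_{\lambda'}(t^{-1},q^{-1})$. Theorem \ref{thm:main} with $(q,t)$ replaced by
$(t^{-1},q^{-1})$ now yields
\[
 \cI_r^q[\eta]P_\lambda=e_r(\rho)P_\lambda,\qquad\text{where}\quad
 p_k(\rho)=\sum_{j\ge1}\bigl(q^{j-1}t^{-\lambda'_j}\bigr)^k
\]
and the geometric tail is summed as a rational function.
Let $B_k=\sum_{(i,j)\in\lambda}(q^{j-1}t^{1-i})^k$. Summing $B_k$ by columns and by
rows, respectively, gives
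\[
 (1-q^k)\,p_k(\rho)=1-(1-q^k)(1-t^{-k})B_k=(t^k-1)\,p_k(q^\lambda t^{-\delta}).
\]
Since $\sum_re_r(-u)^r=\exp(-\sum_kp_ku^k/k)$, it follows that
$(-1)^re_r(\rho)=g_r(q^\lambda t^{-\delta};q,t)$. This proves the formula for
$G_r$. Finally, invert $q$ and $t$ in the formulas for $E_r$ and $G_r$, and use
the second identity in \eqref{eq:conj}.
\end{proof}

\section{Applications}\label{sec:app}
For completeness we recall how the operator formulas enter the study of the
Macdonald process. The results and arguments of this section are those of
\cite{Kos}.

\subsection{Correlation functions}
Let $\Pi(X,Y)=\exp\bigl(\sum_{k>0}\frac{1-t^k}{1-q^k}\frac{p_k(X)p_k(Y)}{k}\bigr)$
and $\Psi_{\lambda,\mu}(Y,X)=\sum_\nu Q_{\lambda/\nu}(Y)P_{\mu/\nu}(X)$.
The $N$-step Macdonald process gives $(\lambda^{(1)},\dots,\lambda^{(N)})\in\Y^N$
the weight
\[
 \frac{P_{\lambda^{(1)}}(X^{(1)})\,
 \prod_{\alpha=1}^{N-1}\Psi_{\lambda^{(\alpha)},\lambda^{(\alpha+1)}}
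 (Y^{(\alpha)},X^{(\alpha+1)})\;Q_{\lambda^{(N)}}(Y^{(N)})}
 {\prod_{1\le\alpha\le\beta\le N}\Pi(X^{(\alpha)},Y^{(\beta)})}.
\]
We write $\mathbb{E}^N$ for its expectation. Let $|0\rangle=1\in\Lambda$, and let
$\langle0|$ take the constant term. For $f:\Y\to\F$, define
$\cO(f)P_\lambda=f(\lambda)P_\lambda$ and
\[
 \psi_f^{X,Y}=\Gamma(Y)_+\cO(f)\Gamma(X)_-,\qquad
 \Gamma(X)_\pm=\exp\Bigl(\sum_{k>0}\frac{1-t^k}{1-q^k}\frac{p_k(X)}{k}a_{\pm k}\Bigr).
\]

\begin{prop}[{\cite[Theorem 1.3]{Kos}}]\label{prop:corr}
For $f_1,\dots,f_N:\Y\to\F$, we have
\[
 \mathbb{E}^N\bigl[f_1(\lambda^{(1)})\cdots f_N(\lambda^{(N)})\bigr]
 =\frac{\langle0|\psi_{f_N}^{X^{(N)},Y^{(N)}}\cdots\psi_{f_1}^{X^{(1)},Y^{(1)}}|0\rangle}
 {\langle0|\psi_{1}^{X^{(N)},Y^{(N)}}\cdots\psi_{1}^{X^{(1)},Y^{(1)}}|0\rangle}.
\]
\end{prop}

\begin{proof}
The operator $\Gamma(Y)_+$ is the shift $p_k\mapsto p_k+p_k(Y)$, and $\Gamma(X)_-$
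is adjoint to $\Gamma(X)_+$ for the inner product in which $\{P_\lambda\}$ and
$\{Q_\lambda\}$ are dual. By the definition of the skew functions,
$\Gamma(Y)_+Q_\lambda=\sum_\nu Q_{\lambda/\nu}(Y)Q_\nu$ and
$\Gamma(X)_-Q_\nu=\sum_\mu P_{\mu/\nu}(X)Q_\mu$. Hence
$\Gamma(X)_-\Gamma(Y)_+Q_\lambda=\sum_\mu\Psi_{\lambda,\mu}(Y,X)Q_\mu$, and the
numerator is the unnormalized expectation. The relation
$\Gamma(Y)_+\Gamma(X)_-=\Pi(X,Y)\Gamma(X)_-\Gamma(Y)_+$ shows that the
denominator is $\prod_{\alpha\le\beta}\Pi(X^{(\alpha)},Y^{(\beta)})$.
\end{proof}

\subsection{Expectation values under the Macdonald measure}
\begin{cor}
Let $\phi(z)=\prod_{i\ge1}\frac{1-x_i/z}{1-tx_i/z}\cdot\frac{1-t^{-1}y_iz}{1-y_iz}$.
Then
\[
 \mathbb{E}^1\bigl[e_r(q^\lambda t^{-\delta})\bigr]
 =\frac{t^{-r}}{r!}\int\Bigl(\prod_{i=1}^r\frac{\phi(z_i)\,dz_i}{2\pi\sqrt{-1}}\Bigr)
 \det\Bigl(\frac1{z_i-t^{-1}z_j}\Bigr)_{1\le i,j\le r}.
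\]
\end{cor}

\begin{proof}
Both $\Gamma(Y)_+$ and $\eta(z)_+$ are shifts of the power sums, so
\[
 \langle0|\Gamma(Y)_+\no{\eta(z_1)\cdots\eta(z_r)}\Gamma(X)_-|0\rangle
 =\Pi(X,Y)\prod_{i=1}^r\phi(z_i).
\]
Now apply Proposition \ref{prop:corr} with $N=1$ and Theorem \ref{thm:main}.
\end{proof}

The multilevel formulas of \cite[Section 5]{Kos} are derived there in the same
way, by commuting vertex operators, from Proposition \ref{prop:corr} and
Theorems \ref{thm:main} and \ref{thm:others}.

\end{document}
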